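# The rational homotopy type of free group character varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the rational homotopy type of the character variety of a free group in every connected reductive group, real or complex. For a simple compact group it is a wedge of spheres, counted by a closed formula in terms of the Weyl group. For complex groups we also determine the mixed Hodge numbers, and show that Langlands dual groups give the same answers. A twisted form of the formula gives the Betti numbers for all disconnected groups.

## 1. Introduction

Let $F_r$ be free of rank $r\ge1$. Let $G$ be a complex reductive group, or a real reductive group in the sense of [CFLO], with maximal compact subgroup $K$. Florentino–Lawton [FL] and Casimiro–Florentino–Lawton–Oliveira [CFLO] proved that
$$\mathfrak X_r(G)=\operatorname{Hom}(F_r,G)/\!\!/G\quad\text{is homotopy equivalent to}\quad \mathfrak X_r(K)=K^r/K .$$
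This leaves the problem of finding the topology of $K^r/K$. We solve it rationally.

### Previous results

Baird [B2] computed the Poincaré polynomial for $K=\mathrm{SU}(2)$. From this, [CFLO] obtained it for $\mathrm U(2)$, $\mathrm{SO}(3)$, $\mathrm O(3)$ and their products, and hence for groups such as $\mathrm{Sp}(4,\mathbb R)$ and $\mathrm U(2,2)$. For simple $K$ of rank at least two and $r\ge2$, the only complete calculation I know of is $\mathfrak X_2(\mathrm{SU}(3))\cong S^8$ [FL].

The limit of $\mathfrak X_r(\mathrm U(n))$ as $n\to\infty$ is known [L], as are low-degree homotopy groups [FLR, GLR]. The $E$-polynomials are known in type $A$ [MR, FNZ] (see [Z] for a survey), but they do not determine the Betti numbers.

### New results

Cohomology has rational coefficients, and a *$\mathbb Q$-equivalence* is a map inducing an isomorphism on it. A connected group is called *simple* if its Lie algebra is simple.

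Let $K$ be compact and connected, with maximal torus $T$, Weyl group $W$ and $V=\operatorname{Lie}T$. Let $\mathcal L$ be the set of *flats*, that is, intersections of root hyperplanes, including $V$. For $w\in W$, let $\mu_w$ be the Möbius function of the poset $\mathcal L^w$ of $w$-stable flats, ordered by inclusion.

The pointwise stabilizer $W_E$ of a subspace $E\subseteq V$ is a reflection group. Let $Q_E=\bigoplus_d Q_E^d$ be the graded space of indecomposables of the polynomial ring $\mathbb R[V]^{W_E}$. When $wE=E$, put
$$p_E(w)=\prod_d\det\bigl(1+q^dt^{2d-1}w\mid Q_E^d\bigr).$$
Define
$$\Phi_r(t,q)=\frac1{|W|}\sum_{w\in W}\ \sum_{\substack{F,E\in\mathcal L^w\\ F\subseteq E}}\frac{\mu_w(F,E)\,p_E(w)^r}{\det(1-qt^2w\mid V/F)}.\tag{1}$$

**Theorem A.** *Let $K$ be a compact connected Lie group.*

1. *If $K$ has adjoint simple factors $K_1,\dots,K_s$ and centre of dimension $a$, there is a $\mathbb Q$-equivalence $\mathfrak X_r(K)\to (S^1)^{ra}\times\prod_i\mathfrak X_r(K_i)$.*
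2. *If $K$ is simple of rank $\ell$, then $\mathfrak X_r(K)$ has the rational homotopy type of a wedge of spheres, with Poincaré polynomial*
$$P_t(\mathfrak X_r(K))=1+(-t)^\ell\bigl(\Phi_r(t,1)-1\bigr).$$

This determines the rational homotopy type of $\mathfrak X_r(G)$ for every connected $G$. In particular, these spaces are formal.

**Theorem B.** *Let $G$ be a connected complex reductive group. The mixed Hodge structure on $H^*(\mathfrak X_r(G))$ is of Hodge–Tate type, and $\operatorname{Out}(F_r)$ acts on this cohomology through $\mathrm{GL}_r(\mathbb Z)$. If $G$ is simple of rank $\ell$, then*
$$M_G(t,q):=\sum_{i,p}h^{p,p}\bigl(H^i(\mathfrak X_r(G))\bigr)t^iq^p=1+(-t)^\ell\bigl(\Phi_r(t,q)-1\bigr).$$
*In general, $M_G$ is $(1+qt)^{ra}$ times the product of the polynomials of the simple factors.*

These answers depend only on the reflection group $(V,W)$, which gives the following.

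**Corollary C.** *If $G$ and $G^\vee$ are Langlands dual, then $\mathfrak X_r(G)$ and $\mathfrak X_r(G^\vee)$ have the same rational homotopy type and the same mixed Hodge numbers.*

Florentino–Nozad–Zamora [FNZ] raised the questions of Hodge–Tate type and Langlands duality for compactly supported cohomology. Our statements concern ordinary cohomology.

In type $A$ there is a generating function. Let $\operatorname{Exp}f(u,q,z)=\exp\sum_{m\ge1}\frac1m f(u^m,q^m,z^m)$, and let $\operatorname{Log}$ be its inverse.

**Theorem D.** *Write $M_n=M_{\mathrm{SL}_n(\mathbb C)}(-u,q)$. Then*
$$1+(1-qu)^r\sum_{n\ge1}\Bigl(1+\frac{M_n-1}{u^{n-1}}\Bigr)z^n=\operatorname{Exp}\left((1-qu^2)\operatorname{Log}\sum_{n\ge0}z^n\prod_{i=1}^n\frac{(1-q^iu^{2i-1})^r}{1-q^iu^{2i}}\right).$$

Section 7 (Theorem E) treats disconnected $K$. Thus the Betti numbers are determined for every group considered in [CFLO].

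### Method

We filter $K^r/K$ by the rank of the stabilizer. The Atiyah–Bredon sequence computes the cohomology of the strata. It does not say how the strata fit together, and orbit spaces of equivariantly formal torus actions can have essentially arbitrary homology [AC].

The main new ingredient is a vanishing theorem: *for simple $K$, each step of the filtration induces zero on reduced cohomology.* For $\mathrm{SU}(2)$ this occurs in Baird's calculation. We prove it in general using Bruhat cells and a homotopy attached to a dominant root.

## 2. Preliminaries

A $K$-space is compact, metrizable and finite-dimensional, with finitely many orbit types. We use Čech cohomology. The spaces of interest are semialgebraic, so on them it agrees with singular cohomology. We use three standard results.

**(O)** The orbit space of a $\mathbb Q$-acyclic $K$-space is $\mathbb Q$-acyclic [O].

**(L)** If a map equivariant for a torus is a $\mathbb Q$-equivalence, then so is its restriction to the fixed sets. This follows from the localization theorem.

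**(AB)** Let $T$ act on a compact manifold $M$, with $H_T^*(M)$ Cohen–Macaulay (for example, free) over $H^*(BT)$. Let $\ell$ be the largest dimension of a stabilizer, and put $M_k=\{x:\dim T_x\ge\ell-k\}$. Then
$$0\to H_T^*(M)\to H_T^*(M_0)\to H_T^{*+1}(M_1,M_0)\to\cdots\to H_T^{*+\ell}(M_\ell,M_{\ell-1})\to0$$
is exact. The free case is due to Atiyah and Bredon; the general case is in [GT].

For any compact Lie group $K$ and any $K$-space $A$, consider the closed subset $A^{\ge m}=\{a:\operatorname{rank}K_a\ge m\}$. See [Fr] for this filtration in equivariant cohomology.

**Lemma 2.1.** *If a $K$-map $A\to B$ is a $\mathbb Q$-equivalence, then so is $A^{\ge m}/K\to B^{\ge m}/K$ for every $m\ge0$.*

*Proof.* For $m=0$, apply (O) to the mapping cone. For $m\ge1$, use induction on $\dim K$.

Let $S$ run over the finitely many conjugacy classes of $m$-dimensional tori that are maximal tori of stabilizers in $A$ or $B$. Put $K_S=N_K(S)/S$. The stabilizer in $K_S$ of a point $a\in A^S$ has rank $\operatorname{rank}K_a-m$. Since the maximal tori of $K_a$ are conjugate, the map $\coprod_S A^S/K_S\to A^{\ge m}/K$ is a relative homeomorphism, giving
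$$H^*(A^{\ge m}/K,A^{\ge m+1}/K)\cong\bigoplus_S H^*\bigl(A^S/K_S,(A^S)^{\ge1}/K_S\bigr).$$
The same holds for $B$. By (L) and the inductive hypothesis, our map induces an isomorphism on the right-hand sides. Descending induction on $m$ finishes the proof. ∎

Let $K$ be connected and $N=N_K(T)$. Since $K/N$ is $\mathbb Q$-acyclic, the lemma applies to $K\times_NA\cong K/N\times A\to A$. It gives
$$H^*(A^{\ge m}/K)\cong H^*\bigl(\{a:\dim T_a\ge m\}/T\bigr)^W.\tag{2}$$

*Proof of Theorem A(1).* The finite covering $K\to K/[K,K]\times\prod_iK_i$ is a $\mathbb Q$-equivalence and is equivariant for conjugation. Apply Lemma 2.1 to its $r$-th power. ∎

A *diagram automorphism* is an automorphism preserving a fixed pinning. Readers interested only in connected groups may take $\tau=1$ and $S=T$ in the next lemma and in Section 3. The lemma is the classical Weyl covering argument; compare [B1].

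**Lemma 2.2.** *Let $K$ be connected and semisimple, let $\tau$ be a diagram automorphism, and let $S=(T^\tau)^0$. Let $N_\tau\subset K$ be the normalizer of the coset $S\tau\subset K\rtimes\langle\tau\rangle$. Then $N_\tau/S$ is finite, the conjugation map*
$$K\times_{N_\tau}S\tau\to K\tau$$
*is a $\mathbb Q$-equivalence, and $H^*(S\tau)^{N_\tau}=\mathbb Q$.*

*Proof.* The torus $S$ contains regular elements, so $Z_K(S)=T$. Hence $\operatorname{Lie}N_\tau=\{v\in V:(1-\tau)v\in V^\tau\}=V^\tau$. It also follows that $S$ is a maximal torus of $Z_K(g)^0$ for each $g\in S\tau$.

The conjugation map is onto [BtD, IV.4]. Its fibre over $g\in S\tau$ is the set of conjugates of $S\tau$ containing $g$. These are the cosets $S'g$ with $S'$ a maximal torus of $Z_K(g)^0$. The space of maximal tori of a compact connected group is $\mathbb Q$-acyclic, so the Vietoris–Begle theorem applies.

Finally, $W^\tau$ acts on $V^\tau$ as a reflection group with no nonzero fixed vector, and its elements have $\tau$-fixed representatives in $K$. The invariants of a reflection in $\Lambda^*V^\tau$ form the exterior algebra of its mirror. Intersecting over all reflections leaves only the scalars. ∎

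## 3. The vanishing theorem

We first need a parity statement for linear actions. It is a skeletal version of a calculation of Hughes and Swartz [HS], and is proved by deletion and contraction.

**Lemma 3.1.** *Let $C$ be a complex representation of a compact abelian Lie group $S$, whose weights span a subspace of $(\operatorname{Lie}S)^*$ of dimension $\rho$. Let $C_k$ be the union of the orbits of dimension at most $k$. Then $H_c^i(C_k/S)=0$ unless $i\equiv\min(k,\rho)\pmod 2$.*

*Proof.* Use induction on $\dim C$. The cases $C=0$ and $k<0$ are trivial. By taking invariants of $S/S^0$, we may assume that $S$ is connected. Write $C=C'\oplus\mathbb C_\chi$. If $\chi$ is trivial, the summand $\mathbb C_\chi$ only shifts degrees by two, so assume that it is nontrivial.

Suppose that $k\ge\rho$ and that the weights of $C'$ have rank $\rho-1$. Then the kernel of the action on $C'$ rotates $\mathbb C_\chi$ through all angles. So $C_k/S=C'/S\times[0,\infty)$, which has no compactly supported cohomology.

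In all other cases, induction shows that the closed subspace $C'_k/S$ has the required parity. Its complement is
$$\mathbb R_{>0}\times C'_{k-1}/\ker\chi,$$
where $C'_{k-1}$ is now formed for the group $\ker\chi$. For this group the weights of $C'$ have rank $\rho-1$. So the complement has parity $1+\min(k-1,\rho-1)=\min(k,\rho)$. The long exact sequence completes the proof. ∎

For the rest of this section, $K$ is simple, $\tau$ is a diagram automorphism, $S=(T^\tau)^0$ and $\ell=\dim S$. For an $S$-space $Y$, let $Y_k$ be the union of the orbits of dimension at most $k$.

**Theorem 3.2.** *Let $S$ act diagonally on $Y=(K/T)^n$. For $1\le k\le\ell$, the image of*
$$H^*(Y_k/S)\to H^*(Y_{k-1}/S)$$
*consists of the constants $\mathbb Q\cdot1$.*

*Proof.* The right action of $W^n$ on $Y$ commutes with $S$. So the kernel $\mathcal N$ of the restriction map is $W^n$-stable. We show that $W^n$ acts trivially on $H^*(Y_k/S)/\mathcal N$.

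For a set $J$ of simple roots, let $K_J\supseteq T$ be the corresponding Levi subgroup. Let $S_J$ be the identity component of $S\cap Z(K_J)$. Its codimension $\rho(J)$ in $S$ is the number of $\tau$-orbits of simple roots that meet $J$. Put
$$Z=\bigcup_{\rho(J)\le k-1}(K_J/T)^n\ \subseteq\ Y_{k-1}.$$

*Step 1: a class that vanishes on $Z/S$ lies in $\mathcal N$.*

The Bruhat cell of $w\in W$ in $K/T$ is $T$-equivariantly a complex representation. If $w=s_{i_1}\cdots s_{i_m}$ is reduced, its weights are the roots $s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$. These span the same space as $\alpha_{i_1},\dots,\alpha_{i_m}$.

Thus the cell of $Y$ indexed by $(w_1,\dots,w_n)$ has $S$-weights of rank $\rho(J)$, where $J$ is the set of simple roots occurring in the $w_i$. It follows that $Y\setminus Z$ is a union of cells of rank at least $k$. Filter by cells and apply Lemma 3.1. We find that

- $H^*(Y_k/S,Z/S)$ lies in degrees congruent to $k$ modulo $2$;
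- $H^*(Y_{k-1}/S,Z/S)$ lies in degrees congruent to $k-1$ modulo $2$.

So the restriction map from the first group to the second is zero, which proves Step 1.

*Step 2: let $\beta$ be a dominant root, and let $s_\beta$ act on the $i$-th factor of $Y$. Then the inclusion $Z/S\to Y_k/S$ is homotopic to its composite with $s_\beta$.*

The Dynkin diagram is connected, so every simple root has positive coefficient in $\beta$. If $\rho(J)\le k-1$, then $\rho(J)<\ell$, so some $\tau$-orbit of simple roots misses $J$. The sum of the corresponding fundamental coweights lies in $\operatorname{Lie}S_J$, and $\beta$ is positive on it. Therefore
$$T=S_J\cdot\ker\beta.\tag{3}$$

In the three-dimensional subgroup attached to $\beta$, choose a path $\gamma$ from $1$ to a representative of $s_\beta$. The path commutes with $\ker\beta$. For $(g_1,\dots,g_n)\in\bigcup_{\rho(J)\le k-1}K_J^n$, define
$$h_\lambda(g_1,\dots,g_n)=S\cdot(g_1T,\dots,g_i\gamma(\lambda)T,\dots,g_nT)\in Y/S.$$
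The displayed tuple is fixed by $S_J\cap\ker\beta$, which has codimension at most $k$ in $S$. So $h_\lambda$ takes values in $Y_k/S$.

The map is clearly invariant under the left action of $S$, and under right multiplication of $g_j$ by $T$ for $j\ne i$. For the $i$-th factor, use (3) to write an element of $T$ as $zy$ with $z\in S_J$ and $y\in\ker\beta$. Then
$$g_i\,zy\,\gamma(\lambda)T=z\,g_i\gamma(\lambda)T,\qquad g_jT=z\,g_jT\quad(j\ne i).$$
So the $S$-orbit is unchanged. Thus $h$ descends to the required homotopy on $Z/S$.

*Step 3: conclusion.*

By Steps 1 and 2, the reflection in any dominant root, in any factor, acts trivially on $H^*(Y_k/S)/\mathcal N$. The elements acting trivially form a normal subgroup, and every root is conjugate to a dominant root. So all of $W^n$ acts trivially.

By averaging, $H^*(Y_k/S)/\mathcal N$ is therefore a quotient of
$$H^*(Y_k/S)^{W^n}=H^*\bigl(((K/N)^n)_k/S\bigr).$$
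This group is $\mathbb Q$, by Lemma 2.1 applied to the $S$-map $(K/N)^n\to\mathrm{pt}$. ∎

**Corollary 3.3.** *The same conclusion holds for the conjugation action of $S$ on $A=K^n$.*

*Proof.* By the untwisted case of Lemma 2.2, the $S$-map $(Y\times T^n)/W^n\to K^n$ is a $\mathbb Q$-equivalence. Lemma 2.1 gives
$$H^*(A_k/S)\cong\bigl(H^*(Y_k/S)\otimes H^*(T^n)\bigr)^{W^n},$$
compatibly with restriction. By Theorem 3.2, the image of restriction lies in $H^*(T^n)^{W^n}=\mathbb Q$. ∎

## 4. A wedge of spheres

Let $K$ be connected of rank $\ell$. Put $X=K^r$, $\mathfrak X=X/K$ and
$$X_k=\{x:\dim T_x\ge\ell-k\},\qquad \mathfrak X_k=\{[x]:\operatorname{rank}K_x\ge\ell-k\}.$$
By (2), $H^*(\mathfrak X_k)=H^*(X_k/T)^W$.

For a flat $E$, the fixed set $X^E$ is $L_E^r$, where $L_E=Z_K(E)$ is connected with Weyl group $W_E$. Its $T$-fixed set is $T^r$, and $\dim H^*(L_E^r)=\dim H^*(T^r)$. So $H_T^*(X^E)$ is free, and (AB) applies to every $X^E$.

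Now let $K$ be simple. By Corollary 3.3,
$$\tilde H^*(\mathfrak X_k)\to\tilde H^*(\mathfrak X_{k-1})\quad\text{is zero for }1\le k\le\ell.\tag{4}$$
Splicing the resulting short exact sequences gives an exact sequence
$$0\to\mathbb Q\to H^*(\mathfrak X_0)\to H^{*+1}(\mathfrak X_1,\mathfrak X_0)\to\cdots\to H^{*+\ell}(\mathfrak X_\ell,\mathfrak X_{\ell-1})\to\tilde H^{*+\ell}(\mathfrak X)\to0.\tag{5}$$

**Proposition 4.1.** *The space $\mathfrak X$ has the rational homotopy type of a wedge of spheres.*

*Proof.* Let $D'\subset D$ be the Borel constructions of the $N$-spaces $X_{\ell-1}\subset X$. Both are connected. Consider the maps
$$\mathfrak X\longrightarrow\mathfrak X/\mathfrak X_{\ell-1}\longleftarrow D/D'\longrightarrow\Sigma D'.$$
The first is injective on rational homology, by (4). The second is a $\mathbb Q$-equivalence, by (2) and because $N$ has finite stabilizers outside $X_{\ell-1}$. The third is injective on rational homology, because $H^*(D)\to H^*(D')$ is injective by (AB).

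The map from $D/D'$ to the rationalization $(\Sigma D')_{\mathbb Q}$ factors up to homotopy through the $\mathbb Q$-equivalence. We obtain a map $\mathfrak X\to(\Sigma D')_{\mathbb Q}$ that is injective on rational homology.

The rationalization of a suspension is a wedge of rational spheres, and the spheres may be chosen to represent any homogeneous basis of its reduced homology. Choose a basis extending a basis of the image of $\tilde H_*(\mathfrak X)$, and collapse the remaining spheres. The resulting map from $\mathfrak X$ is a $\mathbb Q$-equivalence. ∎

## 5. Counting the spheres

Keep the notation of Section 4, with $K$ any compact connected group. Write $\operatorname{tr}(w\mid H^*)=\sum_it^i\operatorname{tr}(w\mid H^i)$. In this section $q=1$; we display $q$ for use in Section 6.

Every isotropy algebra $\operatorname{Lie}T_x$ is a flat, since a subspace of $V$ has the same centralizer as the smallest flat containing it. For a flat $F$, put
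$$k(F)=\ell-\dim F,\qquad X^{>F}=\bigcup_{E\supsetneq F}X^E,\qquad B_F=H^*(X^F/T,X^{>F}/T).$$
On $X^F\setminus X^{>F}$ the isotropy algebra is constant, equal to $F$. Hence
$$H^*(X_k/T,X_{k-1}/T)=\bigoplus_{k(F)=k}B_F,\qquad H_T^*(X^E_k,X^E_{k-1})=\bigoplus_{\substack{F\supseteq E\\ k(F)=k}}\operatorname{Sym}(F^*)\otimes B_F.\tag{6}$$
In the second isomorphism we use the rational structure on $F$, embed $F^*$ in $H^2(BT)$ by an invariant rational inner product, and take cup products. It is therefore equivariant for the elements of $W$ that preserve $E$.

For $w$-stable flats, set
$$b_F(w)=(-t)^{-k(F)}\operatorname{tr}(w\mid B_F),\qquad h_E(w)=\operatorname{tr}(w\mid H_T^*(X^E)).$$
By Borel's transgression theorem, $H^*(L_E)$ is the exterior algebra on $Q_E$, with $Q_E^d$ in degree $2d-1$. Freeness of $H_T^*(X^E)$ then gives
$$h_E(w)=\frac{p_E(w)^r}{\det(1-qt^2w\mid V)}.\tag{7}$$

Take traces in (AB) for $X^E$. Only $w$-stable flats contribute, so
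$$h_E(w)=\sum_{F\in\mathcal L^w,\ F\supseteq E}\frac{b_F(w)}{\det(1-qt^2w\mid F)}.$$
Möbius inversion gives
$$b_F(w)=\det(1-qt^2w\mid F)\sum_{E\in\mathcal L^w,\ E\supseteq F}\mu_w(F,E)\,h_E(w).\tag{8}$$
Sum over $F$ and average over $W$. By (2), (6) and (7),
$$\sum_k(-t)^{-k}P_t(\mathfrak X_k,\mathfrak X_{k-1})=\Phi_r.\tag{9}$$

For simple $K$, the exact sequence (5) shows that the left side equals $1+(-t)^{-\ell}(P_t(\mathfrak X)-1)$. Together with Proposition 4.1, this proves Theorem A. ∎

## 6. Hodge numbers, type A, and examples

*Proof of Theorem B.* The complexification of the map in Theorem A(1) is algebraic and $\operatorname{Aut}(F_r)$-equivariant. So we may assume that $G=K_{\mathbb C}$ is simple.

The polar retraction $G^r\to K^r$ is $K$-equivariant. It therefore retracts each union $A$ of subvarieties $(L_F)_{\mathbb C}^r$ onto the corresponding union of the sets $X^F$. By Kempf–Ness theory, $A/T\to A/\!\!/T_{\mathbb C}$ is a homotopy equivalence [RS].

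Thus all the groups in (6) are cohomology groups of pairs of complex varieties or of their quotient stacks. They carry functorial mixed Hodge structures [D]. The isomorphisms (6) and the maps in (AB) are built from pullbacks, connecting maps and cup products, so they respect these structures. So do the maps in (5), written in terms of $W$-invariants by (2). Finally,
$$H^*(\mathfrak X_r(G))\cong H^*(G^r/\!\!/T_{\mathbb C})^W$$
is induced by an algebraic map. All of these maps commute with $\operatorname{Aut}(F_r)$.

The group $B_V=H^*(T_{\mathbb C}^r)$ is of Hodge–Tate type, and $\operatorname{Aut}(F_r)$ acts on it through $\mathrm{GL}_r(\mathbb Z)$. For $F\ne V$, the end of (AB) for $X^F$ exhibits $\operatorname{Sym}(F^*)\otimes B_F$ as a quotient of a sum of terms $\operatorname{Sym}(E^*)\otimes B_E$ with $E\supsetneq F$. By induction, every $B_F$ has both properties. By (5), $\tilde H^*(\mathfrak X)$ is a quotient of $B_0^W$, so it has them too.

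Now repeat Section 5, weighting the part of type $(p,p)$ by $q^p$. The generators of $H^*(BT_{\mathbb C})$ have type $(1,1)$. The primitive classes of degree $2d-1$ of a reductive group have type $(d,d)$ [D, §9.1]. So (7)–(9) hold with $q$ as displayed, and (5) gives the formula. ∎

*Proof of Theorem D.* Take $K=\mathrm U(n)$ and $t=-u$. Flats correspond to set partitions of $\{1,\dots,n\}$. If $F$ has blocks of sizes $n_i$, then
$$k(F)=\sum_i(n_i-1),\qquad B_F=\bigotimes_iB(n_i),\qquad \operatorname{Sym}(F^*)=\bigotimes_iH^*(BS^1),$$
where $B(m)$ is the group attached to the one-block partition for $\mathrm U(m)$.

Let $I_m(t,q)$ be the mixed Hodge polynomial of $B(m)^{S_m}$, and put $J=\sum_{m\ge1} u^{1-m}I_m(-u,q)z^m$. Taking $S_n$-invariants in (6) and summing over $n$ produces graded symmetric algebras. Their generating series are computed by $\operatorname{Exp}$. So (9) and (AB) give, respectively,
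$$1+\sum_{n\ge1}\Phi_r^{\mathrm U(n)}z^n=\operatorname{Exp}J,\qquad \sum_{n\ge0}z^n\prod_{i=1}^n\frac{(1-q^iu^{2i-1})^r}{1-q^iu^{2i}}=\operatorname{Exp}\frac{J}{1-qu^2}.$$
By (1), $\Phi_r^{\mathrm U(n)}=(1-qu)^r\,\Phi_r^{\mathrm{SU}(n)}$. Eliminate $J$ and apply Theorem B. ∎

**Examples.** For $\mathrm{SU}(2)$, Theorem A gives
$$1+t-\frac{t(1+t^3)^r}{1-t^4}+\frac{t^3}2\left(\frac{(1+t)^r}{1-t^2}-\frac{(1-t)^r}{1+t^2}\right),$$
which is Baird's formula. For $\mathrm{SU}(3)$ it gives
$$\begin{aligned}1-t^2&+\frac{t^2(1+t^3)^r(1+t^5)^r}{(1-t^4)(1-t^6)}-\frac{t^4(1+t)^r(1+t^3)^r}{(1-t^2)(1-t^4)}\\&+\frac{t^4(1+t^2)(1+t)^{2r}}{6(1-t^2)^2}+\frac{t^4(1-t^2)^r}{2(1+t^2)}+\frac{t^4(1+t^2)(1-t+t^2)^r}{3(1+t^2+t^4)}.\end{aligned}$$
Some values are listed below.

| $K$ | $r$ | Poincaré polynomial |
|---|---|---|
| $\mathrm{SU}(3)$ | 2 | $1+t^8$ |
| $\mathrm{SU}(3)$ | 3 | $1+6t^8+3t^{10}+3t^{11}+t^{12}+3t^{13}+t^{16}$ |
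| $\mathrm{SU}(4)$ | 2 | $1+2t^{12}+t^{15}$ |
| $\mathrm{Sp}(2)$, $\mathrm{SO}(5)$ | 2 | $1+2t^7+t^{10}$ |
| $G_2$ | 2 | $1+2t^7+t^8+t^{10}+2t^{11}+t^{14}$ |

The first row agrees with the sphere $S^8$ of [FL]. The first three rows have the Euler characteristic $\varphi(n)n^{r-2}$ known from [MR, FNZ].

## 7. Disconnected groups

Let $\hat K$ be any compact Lie group, with identity component $K$ and component group $\pi$. For $\sigma\in\pi^r$, let $X_\sigma\subset\hat K^r$ be the corresponding component, and let $C_\sigma\subset\pi$ be the centralizer of $\sigma$. Then
$$P_t(\mathfrak X_r(\hat K))=\sum_{[\sigma]\in\pi^r/\pi}\frac1{|C_\sigma|}\sum_{c\in C_\sigma}\operatorname{tr}\bigl(c\mid H^*(X_\sigma/K)\bigr).\tag{10}$$
We compute these traces. Throughout, $q=1$.

### Reduction to a transitive action on simple factors

Write $\mathfrak k=\mathfrak z\oplus\bigoplus_O\mathfrak k_O$. Here $\mathfrak z$ is the centre, $O$ runs over the orbits of $\langle\sigma_1,\dots,\sigma_r\rangle$ on the simple ideals, and $\mathfrak k_O$ is the sum of the ideals in $O$. Let $X_{ab}$ and $X_O$ be the images of $X_\sigma$ in $(\hat K/[K,K])^r$ and in $\operatorname{Aut}(\mathfrak k_O)^r$. As in Theorem A(1), we get a $C_\sigma$-equivariant $\mathbb Q$-equivalence
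$$X_\sigma/K\to X_{ab}/K\times\prod_OX_O/K.$$

The first factor is a torus on which $c$ acts affinely. Its tangent space is the cokernel of $(1-\sigma_i)_i:\mathfrak z\to\mathfrak z^r$. So it contributes the factor
$$\det(1+tc\mid\mathfrak z^\sigma)\det(1+tc\mid\mathfrak z)^{r-1}$$
to the trace. The element $c$ permutes the other factors. By the Künneth formula, a cycle of length $m$ through $O$ contributes $\operatorname{tr}(c^m\mid H^*(X_O/K))$, with $t$ replaced by $-(-t)^m$.

It remains to treat the following situation:

- $K$ is a nontrivial adjoint semisimple group;
- $\sigma_1,\dots,\sigma_r$ are diagram automorphisms generating a group $\Gamma$ that is transitive on the simple factors;
- $X=\prod_iK\sigma_i$;
- $c$ is a diagram automorphism commuting with $\Gamma$.

### The twisted formula

Put $\ell=\dim V^\Gamma$. Now let $\mathcal L$ denote the set of subspaces $E=y(F\cap V^\Gamma)$, with $y\in W$ and $F$ a flat. For $w\in Wc$, define $\mathcal L^w$, $\mu_w$ and $p_E(w)$ as before.

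The element $x_i=y\sigma_iy^{-1}\in W\sigma_i$ fixes $E$ pointwise, and this property determines it modulo $W_E$. So
$$R_E=\sum_i(1-x_i)Q_E\subseteq Q_E$$
is well defined. It is preserved by each $w\in Wc$ that preserves $E$.

**Theorem E.** *In this situation $X/K$ has the rational homotopy type of a wedge of spheres, and*
$$\operatorname{tr}(c\mid H^*(X/K))=1+(-t)^\ell(\Psi-1),$$
*where*
$$\Psi=\frac1{|W|}\sum_{w\in Wc}\ \sum_{\substack{F,E\in\mathcal L^w\\F\subseteq E}}\frac{\mu_w(F,E)\,p_E(w)^r}{\det(1-t^2w\mid V/F)}\prod_d\frac{\det(1-t^{2d}w\mid R_E^d)}{\det(1+t^{2d-1}w\mid R_E^d)}.$$

*Proof.* Define $X_k$ and $\mathfrak X_k$ as in Section 4, with the present $\ell$. We verify the three inputs to Sections 4 and 5.

*Isotropy algebras.* Let $x=(g_i\sigma_i)\in X$, and let $v\in\operatorname{Lie}T_x$ generate a dense subgroup of $T_x^0$. After translating by $W$, assume that $v$ is dominant. Then $\sigma_iv$ is dominant and conjugate to $v$, so it equals $v$. Hence $\operatorname{Lie}T_x\subseteq V^\Gamma$.

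The $g_i$ then centralize $\operatorname{Lie}T_x$, and so they centralize the smallest flat $F$ containing it. Thus $\operatorname{Lie}T_x=F\cap V^\Gamma\in\mathcal L$.

For $E\in\mathcal L$, lift $y$ to $N$, so that $x_i\in K\sigma_i$. Then $X^E=\prod_iL_Ex_i$. This manifold is connected. It contains the point $(x_i)$, whose stabilizer in $T$ has the maximal dimension $\ell$.

*Equivariant cohomology.* Put $L=L_E$. The $T$-Borel construction of $Lx_i$ is pulled back from its $(L\times L)$-Borel construction. The latter is the map $BL\to BL\times BL$ given by the graph of $x_i$.

Lift $Q_E$ to a space of basic invariants, equivariantly for the finite group involved. The Sullivan model of the Borel construction of $X^E$ is then the Koszul complex
$$H^*(BT)\otimes\Lambda(Q_E^{\oplus r}),\qquad \partial(f_1,\dots,f_r)=\sum_i(1-x_i)f_i.$$
In particular, the Eilenberg–Moore spectral sequence of the pullback collapses. By its naturality, traces can be computed on Koszul homology.

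The image of $\partial$ on $Q_E^{\oplus r}$ is $R_E$. A homogeneous basis of $R_E$ is part of a system of basic invariants, so it is a regular sequence. Therefore
$$H_T^*(X^E)\cong H^*(BT)/(R_E)\otimes\Lambda\bigl(\ker(\partial:Q_E^{\oplus r}\to R_E)\bigr).$$
This module is Cohen–Macaulay, so (AB) applies. Its trace is (7) multiplied by the product over $d$ in the definition of $\Psi$.

*The vanishing statement (4).* Consider the connected graph whose vertices are the simple ideals of $\mathfrak k$, with an edge from each ideal to its image under each $\sigma_i$. A point of $X$ assigns to every edge an isomorphism of ideals, in a prescribed component.

Fixing these isomorphisms along a spanning tree identifies $X$ with $K\times_{K_1}X'$. Here $K_1$ is a simple factor, embedded diagonally, and $X'$ is a component of some $\operatorname{Aut}(\mathfrak k_1)^{r'}$ with $r'\ge1$. This changes neither the orbit space nor the stabilizers. So, to prove (4), we may assume that $K$ is simple.

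Then $\Gamma$ is a subgroup of $S_3$. After an automorphism of $F_r$, we may assume that $\tau=\sigma_1$ satisfies $V^\tau=V^\Gamma$. Indeed, if $\Gamma$ is cyclic, it suffices to reorder the generators. If $\Gamma=S_3$, the type is $D_4$, and a generator or a product of two generators has order three.

Put $S=(T^\tau)^0$ and $A=\prod_{i\ge2}K\sigma_i$. Every $\sigma_i$ centralizes $S$, so $A\cong K^{r-1}$ as an $S$-space. By Lemma 2.2, the map $K\times_{N_\tau}(S\tau\times A)\to X$ is a $\mathbb Q$-equivalence. Lemma 2.1 gives
$$H^*(\mathfrak X_k)\cong\bigl(H^*(S\tau)\otimes H^*(A_k/S)\bigr)^{N_\tau}.$$
By Corollary 3.3, the image of restriction to $\mathfrak X_{k-1}$ lies in $H^*(S\tau)^{N_\tau}=\mathbb Q$. This proves (4).

The sequence (5) is therefore exact, and it is $c$-equivariant because $c$ preserves the filtration. The proofs of Proposition 4.1 and of (8) now apply unchanged. Averaging over the coset $Wc$ computes the trace of $c$ on $W$-invariants, and gives the formula. ∎

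Together with (10), this determines the Poincaré polynomial of $\mathfrak X_r(G)$ for every real or complex reductive group $G$ and every $r$.
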